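\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Optimal Winding Rate of Loewner Chains\\
Driven by $1/2$-H\"older Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the conformal maps of a Loewner chain can wind when
its driving function has $1/2$-H\"older seminorm at most $\sigma$. The optimal
rate is $\sigma\sqrt{16-\sigma^2}/8$ for $\sigma\le 2\sqrt2$ and $1$ for
larger $\sigma$, and it is attained by a logarithmic spiral. This replaces
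the estimates of Schoug, Shekhar and Viklund by the exact value for every
$\sigma$. We also prove, for all $\sigma<4$, the Rohde--Viklund conjecture on
the H\"older exponent of the trace when the driver is monotone. For arbitrary
drivers with $\sigma\le2$ we come within $0.011$ of the conjectured exponent.
\end{abstract}

\section{Introduction and Results}

Loewner's equation describes a growing slit by a single real function. Both
the equation and the $1/2$-H\"older seminorm of that function are invariant
under the same scaling. The size of the seminorm can therefore be seen in the
geometry of the slit at arbitrarily small scales, and one would like to know
the exact dependence.

We work in the upper half-plane $\HH$. For a continuous function
$\lambda:[0,1]\to\mathbb R$ with $\lambda_0=0$, called the \emph{driver}, let
$g_t$ solve
\begin{equation}\label{LDE}
\dot g_t(z)=\frac{2}{g_t(z)-\lambda_t},\qquad g_0(z)=z,
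\end{equation}
and put $f_t=g_t^{-1}$. Each $f_t$ maps $\HH$ conformally into $\HH$. We use
the branch of $\log f_t'$ that vanishes at infinity. Set
\[
\Lambda_\sigma=\bigl\{\lambda:\ \lambda_0=0,\
|\lambda_t-\lambda_s|\le\sigma|t-s|^{1/2}\ \text{ for all } s,t\in[0,1]\bigr\}.
\]
By the theorems of Marshall--Rohde \cite{MR} and Lind \cite{Lind}, if
$\sigma<4$ and $\lambda\in\Lambda_\sigma$, then the \emph{trace}
$\gamma_t=\lim_{y\to0+}f_t(\lambda_t+iy)$ exists and is a quasislit. The
constant $4$ cannot be increased; see also \cite{LMR,RTZ}.

The two parts of $\log f_t'$ carry different information. The imaginary part
measures rotation. For instance, $\arg f_t'(\lambda_t+iy)$ records how much
the hyperbolic geodesic from $\infty$ turns on its way to the tip $\gamma_t$.
The real part governs the regularity of the trace. This leads to two extremal
problems.

\begin{enumerate}
\item What is the optimal winding rate
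\[
R(\sigma)=\sup_{\lambda\in\Lambda_\sigma,\ t\le 1}\ \limsup_{y\to0+}\
\sup_{x\in\mathbb R}\frac{|\arg f_t'(x+iy)|}{\log(1/y)}\ ?
\]
\item For $\sigma<4$, what is the best H\"older exponent of $\gamma$, away
from time $0$, that holds for all $\lambda\in\Lambda_\sigma$?
\end{enumerate}

The closest earlier work is that of Schoug, Shekhar and Viklund \cite{SSV},
which builds on Rohde, Tran and Zinsmeister \cite{RTZ}. They confine the
reverse Loewner flow to a cone and deduce bounds for both problems. The bound
$R(\sigma)\le1$ is trivial. At the tip, their cone lowers it to
$\pi\sigma\sqrt{64-\pi^2\sigma^2}/32$ when $\sigma<4\sqrt2/\pi\approx1.80$.
For the second problem they obtain every exponent below $1-\pi^2\sigma^2/64$
when $\sigma<8/\pi$, as well as an explicit positive exponent for each
$\sigma<4$. They also record the conjecture of Rohde and Viklund that the
answer is $1-\sigma^2/16$.

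Our main result solves the first problem.

\begin{theorem}\label{winding}
For every $\sigma>0$,
\[
R(\sigma)=
\begin{cases}
\dfrac{\sigma\sqrt{16-\sigma^2}}{8},&\sigma\le2\sqrt2,\\[2mm]
1,&\sigma\ge2\sqrt2.
\end{cases}
\]
More precisely, for all $\lambda\in\Lambda_\sigma$, $t\in[0,1]$ and
$x+iy\in\HH$,
\begin{equation}\label{main}
|\arg f_t'(x+iy)|\le R(\sigma)\log\frac{\sqrt{y^2+4t}}{y}+1+\frac{12}{\sigma}.
\end{equation}
The rate is attained at the tip $\gamma_1$ by the driver
$\sigma'(1-\sqrt{1-t})$, where $\sigma'=\min(\sigma,2\sqrt2)$.
\end{theorem}

A cone controls the worst angle that the flow ever reaches, whereas winding
is an average of that angle over scales. We estimate the average directly,
by means of a Lyapunov function for the reverse flow. The same function solves
the second problem for a class of drivers that contains the conjectured
extremal one. Write $\Var_I\lambda$ for the total variation of $\lambda$ on an
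interval $I$.

\begin{theorem}\label{monotone}
Let $0<\sigma<4$, and suppose that $\Var_{[s,t]}\lambda\le\sigma\sqrt{t-s}$
for all $s<t$. This holds for every monotone $\lambda\in\Lambda_\sigma$. Then
$\gamma$ is H\"older continuous with exponent $1-\sigma^2/16$ on
$[\varepsilon,1]$ for each $\varepsilon>0$, and with exponent
$\min(1/2,\,1-\sigma^2/16)$ on $[0,1]$.
\end{theorem}

For arbitrary drivers we do not prove the Rohde--Viklund conjecture. We obtain
the following approximation to it.

\begin{theorem}\label{general}
Let $0<\sigma<2\sqrt2$, and put
\[
m_\sigma=\max\Bigl(\frac{8-\sigma^2}{6},\ 4-\frac{\pi^2\sigma^2}{16}\Bigr),
\qquad
b_\sigma=\frac{\sigma^2}{16}+\frac{\sigma^4}{1024\,m_\sigma}.
\]
If $b_\sigma<1$ and $\lambda\in\Lambda_\sigma$, then $\gamma$ is H\"older
continuous with exponent $1-b_\sigma$ on $[\varepsilon,1]$ for each
$\varepsilon>0$, and with exponent $\min(1/2,\,1-b_\sigma)$ on $[0,1]$.
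\end{theorem}

Some examples put these statements in context.

\begin{itemize}
\item For $\sigma<4$, the trace of $\sigma(1-\sqrt{1-t})$ ends in a logarithmic
spiral \cite{LMR}. Its H\"older exponent at $t=1$ is $1-\sigma^2/16$; see
\cite{SSV}. This driver is monotone, so the exponent $1-\sigma^2/16$ in
Theorem~\ref{monotone} is optimal.

\item For $\sigma=1$, the cone gives the winding rate $0.722\ldots$, while
$R(1)=0.484\ldots$. For $\sigma=2$, the cone does not improve on the trivial
rate, while $R(2)=\sqrt3/2$. The value $2\sqrt2$ is the exact threshold from
which a driver in $\Lambda_\sigma$ can wind as fast as an arbitrary driver.

\item For $\sigma=2$, Theorem~\ref{general} gives the exponent $0.739\ldots$.
The bound of \cite{SSV} is $0.383\ldots$ and the conjectured value is $0.75$.
The theorem also shows that all traces with $\sigma\le2.47$ are $1/2$-H\"older
on $[0,1]$. The cone gives this for $\sigma\le4\sqrt2/\pi$, and the spiral shows
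that it fails for $2\sqrt2<\sigma<4$.
\end{itemize}

Section~\ref{sec:winding} introduces the reverse flow and the Lyapunov
function, and proves Theorem~\ref{winding}. Theorems~\ref{monotone} and
\ref{general} are proved in Sections~\ref{sec:monotone} and \ref{sec:general}.

\section{Proof of Theorem \ref{winding}}\label{sec:winding}

Subsection~\ref{sub:flow} collects the estimates on the reverse flow that we
need. Subsection~\ref{sub:lyap} bounds the winding at the tip.
Subsection~\ref{sub:end} extends the bound to all points and shows that it is
sharp. For $0<\sigma<4$ we write throughout
\[
c=\frac{\sigma^2}{16}=\cos^2\omega,\qquad \omega\in(0,\pi/2).
\]
Thus $\sin2\omega=\sigma\sqrt{16-\sigma^2}/8$.

We will use Koebe's distortion theorem in the following form \cite{Pom}. If
$F$ is univalent in $\HH$, then
\begin{equation}\label{koebe}
|F''(z)/F'(z)|\le 3/\Im z .
\end{equation}

\subsection{The reverse flow}\label{sub:flow}

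Fix $t\in(0,1]$ and set $\beta_s=\lambda_t-\lambda_{t-s}$ for $s\in[0,t]$. By
\eqref{LDE}, the functions $Z_s(z)=g_{t-s}(f_t(\lambda_t+z))-\lambda_{t-s}$
satisfy
\begin{equation}\label{reverse}
dZ_s=d\beta_s-\frac{2}{Z_s}\,ds,\qquad Z_0=z,\qquad Z_t(z)=f_t(\lambda_t+z).
\end{equation}
All that we use about $\beta$ in this section is that $\beta_0=0$ and
$|\beta_s-\beta_r|\le\sigma|s-r|^{1/2}$.

Write $z=x+iy$ and $Z=X+iY=|Z|e^{i\theta}$, and put $\tau=\log Y$. Then
$d\tau=2\,ds/|Z|^2$. With $G_s=\int_0^sX\,d\tau$, equation \eqref{reverse}
gives
\begin{equation}\label{XY}
X=x+\beta-G,\qquad d(Y^2)=4\sin^2\theta\,ds=4\,ds-2X\,dG .
\end{equation}
In particular, $Y$ is increasing and $Y_s^2\le y^2+4s$. Differentiation in
$z$ gives
\begin{equation}\label{logder}
\log Z_t'(z)=\int_0^t\frac{2\,ds}{Z_s^2}=\int_0^te^{-2i\theta}\,d\tau .
\end{equation}
Hence $|\arg Z_t'(z)|\le\log(Y_t/y)$, which proves \eqref{main} when
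$\sigma\ge2\sqrt2$.

Part (a) of the next lemma is in \cite{RTZ}. That paper also gives a lower
bound of the form (b), but we need an explicit constant.

\begin{lemma}\label{apriori}
Let $z=iy$.
\begin{enumerate}
\item[(a)] $|X_s|\le\sigma\sqrt s$.
\item[(b)] If $\sigma^2<8$, then $Y_s^2\ge y^2+(8-\sigma^2)s/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(YG)=(X+G)\,dY=\beta\,dY$. Therefore
\[
Y_sX_s=y\beta_s+\int_0^s(\beta_s-\beta_r)\,dY_r,
\]
and (a) follows.

For (b), note that $d(Y^2)=4\,ds$ on the set $\{X=0\}$. The rest of $[0,s]$ is
a countable union of intervals, each starting at a zero of $X$, on which $X$
has a constant sign. So it is enough to show that
\[
Y_{a+\ell}^2-Y_a^2\ge(8-\sigma^2)\ell/6
\]
whenever $X_a=0$ and $X$ does not change sign on $[a,a+\ell]$. By symmetry we
may assume $X\ge0$ there.

Parametrize this interval by $a+\ell u^2$, $u\in[0,1]$, and put $D=G-G_a$.
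Then $D$ is nonnegative and nondecreasing, and $X\le\sigma\sqrt\ell\,u-D$. Since
$Y$ is increasing, \eqref{XY} gives
\[
Y_{a+\ell}^2-Y_a^2\ \ge\ \int(1-u)\,d(Y^2)\ \ge\
\frac{4\ell}{3}-2\int(1-u)\bigl(\sigma\sqrt\ell\,u-D\bigr)\,dD .
\]
We integrate by parts and maximize the integrand over $D\ge0$:
\begin{align*}
\int(1-u)\bigl(\sigma\sqrt\ell\,u-D\bigr)\,dD
&=\int_0^1\Bigl(\sigma\sqrt\ell\,(2u-1)D-\frac{D^2}{2}\Bigr)du\\
&\le\frac{\sigma^2\ell}{2}\int_{1/2}^1(2u-1)^2\,du=\frac{\sigma^2\ell}{12}.
\end{align*}
This proves (b).
\end{proof}

\subsection{A Lyapunov function}\label{sub:lyap}

In this subsection $z=iy$ and $\sigma<4$. We pass to the scale invariant
variables
\[
T=s+\frac{y^2}{4},\qquad p=\frac{X}{\sqrt T},\qquad q=\frac{Y}{\sqrt T},
\qquad k=\frac{p^2+q^2}{4}.
\]
Then $0<q\le q_0=2$, and
\begin{equation}\label{kq}
\frac{d\log T}{d\tau}=2k,\qquad \frac{d\log q}{d\tau}=1-k,\qquad
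\cos^2\theta=1-\frac{q^2}{4k}.
\end{equation}
The quantity $\xi=\sigma-G/\sqrt T$ is an upper bound for $p$, because
$X=\beta-G\le\sigma\sqrt T-G$. Define
\[
\Psi=\frac{q^2}{8}-(1-c)\log q,\qquad \Phi=\Psi+\frac{\xi^2}{8}.
\]
Identity \eqref{id1} below is a version, for the function $Y$, of the
classical completion of the square behind Hardy's inequality.

\begin{lemma}\label{identity}
We have
\begin{align}
4\Bigl(\cos^2\theta-c+\frac{d\Psi}{d\tau}\Bigr)
&=p^2-4ck-\frac{q^2(1-k)^2}{k},\label{id1}\\
4\Bigl(\cos^2\theta-c+\frac{d\Phi}{d\tau}\Bigr)
&=-p(\xi-p)-k\Bigl(\xi-\frac\sigma2\Bigr)^2-\frac{q^2(1-k)^2}{k}.\label{id2}
\end{align}
Moreover, $\Psi_0-\Psi_s\le c/2$ and $\Phi_0-\Phi_s\le5c/2$ for all $s$.
\end{lemma}

\begin{proof}
By \eqref{kq}, $d\Psi/d\tau=(q^2/4-1+c)(1-k)$. The left side of \eqref{id1}
therefore equals
\[
4k-4ck-\frac{q^2}{k}+q^2(1-k).
\]
Substituting $4k=p^2+q^2$ in the first term gives \eqref{id1}.

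Next, $d\xi/d\tau=-p+k(\sigma-\xi)$. Hence
\[
\frac{d}{d\tau}\frac{\xi^2}{2}=-p\xi+4ck-k\Bigl(\xi-\frac\sigma2\Bigr)^2 .
\]
Adding this to \eqref{id1} gives \eqref{id2}.

Finally, $\Psi$ is smallest at $q=2\sqrt{1-c}$, so that
\[
\Psi_0-\Psi_s\le\frac c2+\frac{1-c}{2}\log(1-c)\le\frac c2 .
\]
Since $\xi_0^2/8=2c$, the bound for $\Phi$ follows.
\end{proof}

The right side of \eqref{id2} is nonpositive when $X\ge0$, but it can be
positive when $X<0$. At such times the flow winds in the opposite direction,
and we will show that this compensates for the excess. The required algebra is
the following.

\begin{lemma}\label{algebra}
Let $0<\delta<1$, $S=\sqrt{(1+\delta)/2}$, $0<v\le2$ and
$\sqrt\delta\le q\le2$. Then
\[
\delta v\Bigl[\bigl(2(1-\delta)v^2+q^2\bigr)(v+1)+v\Bigr]\le(q+2Sv)^2 .
\]
\end{lemma}

\begin{proof}
Let $F$ be the right side minus the left side. Then
\[
\frac{F}{v^2}=2+\delta-\delta q^2-2\delta(1-\delta)v(v+1)
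+\frac{4Sq-\delta q^2}{v}+\frac{q^2}{v^2}.
\]
Since $\delta q\le2<4S$, this is decreasing in $v$, so we may take $v=2$. We
also have $S\ge(2+\delta)/3$, which is equivalent to
$1+\delta-2\delta^2\ge0$. Thus, at $v=2$,
\[
F\ \ge\ P(q):=8-44\delta+48\delta^2+\frac83(2+\delta)q+(1-6\delta)q^2 .
\]
On $[\sqrt\delta,2]$ the polynomial $P$ is increasing or concave, so its
minimum is at an endpoint. Using $\sqrt\delta\ge\delta$ in the linear term, we
find
\[
P(\sqrt\delta)\ge\frac{24-113\delta+134\delta^2}{3},\qquad
P(2)=\frac43\bigl(17-47\delta+36\delta^2\bigr).
\]
The two quadratics have discriminants $-95$ and $-239$. Both are therefore
positive.
\end{proof}

\begin{proposition}\label{tip}
If $\sigma<2\sqrt2$, then
\[
|\arg Z_t'(iy)|\le\sin2\omega\,\log(Y_t/y)+1 .
\]
\end{proposition}

\begin{proof}
Put $\delta=1-2c\in(0,1)$, so that $\sin\omega=\sqrt{(1+\delta)/2}$. Expanding
the square shows that
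\[
\sin^2(\theta-\omega)=c+\delta\cos^2\theta-\sin\omega\cos\omega\,\sin2\theta,
\]
or equivalently,
\begin{equation}\label{trig}
\sin\omega\cos\omega\,(\sin2\theta-\sin2\omega)
=\delta(\cos^2\theta-c)-\sin^2(\theta-\omega).
\end{equation}
We claim that, at all times,
\begin{equation}\label{claim}
\delta\Bigl(\cos^2\theta-c+\frac{d\Phi}{d\tau}\Bigr)\le\sin^2(\theta-\omega).
\end{equation}
If $p\ge0$, this follows from \eqref{id2} and $p\le\xi$.

Suppose that $p<0$, and write $p=-\sigma v/2=-2v\cos\omega$. By
Lemma~\ref{apriori}, we have $0<v\le2$ and
$Y^2\ge y^2+4\delta s/3\ge\delta T$. Hence $\sqrt\delta\le q\le2$. Drop the last
term in \eqref{id2} and maximize over $\xi$. This gives
\[
4\Bigl(\cos^2\theta-c+\frac{d\Phi}{d\tau}\Bigr)
\le p^2+\frac{\sigma|p|}{2}+\frac{p^2}{4k}
=\frac ck\,v\bigl[4k(v+1)+v\bigr].
\]
On the other hand, $\sin\theta=q/(2\sqrt k)$ and $\cos\theta=p/(2\sqrt k)$, so
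\[
4\sin^2(\theta-\omega)=\frac ck\,(q+2v\sin\omega)^2 .
\]
Since $4k=2(1-\delta)v^2+q^2$, inequality \eqref{claim} follows from
Lemma~\ref{algebra}.

Combining \eqref{trig}, \eqref{claim} and Lemma~\ref{identity}, we obtain
\[
\int_0^t(\sin2\theta-\sin2\omega)\,d\tau
\le\frac{\delta\,(\Phi_0-\Phi_t)}{\sin\omega\cos\omega}
\le\frac52(1-2c)\sqrt{\frac{c}{1-c}}\le1 .
\]
The last step uses $c(1-2c)^2\le2/27$ and $1-c\ge1/2$. By \eqref{logder}, this
is the required bound for $-\arg Z_t'(iy)$. Replacing $\beta$ by $-\beta$
replaces $\theta$ by $\pi-\theta$ and gives the bound for $\arg Z_t'(iy)$.
\end{proof}

\subsection{Arbitrary points and sharpness}\label{sub:end}

\begin{lemma}\label{spiral}
Let $0<\sigma<4$ and $\lambda_t=\sigma(1-\sqrt{1-t})$. Then
$\lambda\in\Lambda_\sigma$ and, as $y\to0+$,
\[
\log f_1'(\lambda_1+iy)=e^{-2i\omega}\log(1/y)+O(1).
\]
\end{lemma}

\begin{proof}
The first statement is the subadditivity of the square root. For $t=1$ we have
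$\beta_s=\sigma\sqrt s$. Put $a=2e^{i\omega}$. Since $a+4/a=\sigma$, the
function $a\sqrt s$ solves the differential equation in \eqref{reverse} for
$s>0$. It is the solution that issues from the singularity.

Let $F$ be the flow map from time $y^2$ to time $1$. It is univalent in $\HH$.
Evaluating its derivative along the solution $a\sqrt s$ gives
\[
\log F'(ay)=\int_{y^2}^1\frac{2\,ds}{a^2s}=e^{-2i\omega}\log(1/y).
\]
By scaling, $Z_{y^2}(iy)=yZ_1(i)$ and $Z_{y^2}'(iy)=Z_1'(i)$. The hyperbolic
distance between $yZ_1(i)$ and $ay$ does not depend on $y$. The claim now
follows from \eqref{koebe} and the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{winding}]
We have already proved \eqref{main} for $\sigma\ge2\sqrt2$, so let
$\sigma<2\sqrt2$. Then $1<\tan\omega\le4/\sigma$. Start the reverse flow at an
arbitrary point $z\in\HH$ with $\Im z=y$, and let $s_1$ be the first time at
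which $|X|\le Y\tan\omega$. Before time $s_1$ we have
$|\sin2\theta|\le\sin2\omega$. If there is no such time in $[0,t]$, then
\eqref{main} follows from \eqref{logder}.

Otherwise, write $Z_t=F\circ Z_{s_1}$. Here $F$ is the reverse flow driven by
$\beta_{s_1+\,\cdot}-\beta_{s_1}$, run for time $t-s_1$. Put $y_1=Y_{s_1}$. By
\eqref{logder}, \eqref{koebe} and Proposition~\ref{tip}, respectively,
\begin{align*}
|\arg Z_{s_1}'(z)|&\le\sin2\omega\,\log(y_1/y),\\
|\arg F'(Z_{s_1}(z))-\arg F'(iy_1)|&\le3\tan\omega\le12/\sigma,\\
|\arg F'(iy_1)|&\le\sin2\omega\,\log\frac{\sqrt{y_1^2+4(t-s_1)}}{y_1}+1 .
\end{align*}
We add these bounds and use $y_1^2\le y^2+4s_1$. This gives \eqref{main}, with
$\sin2\omega$ as the rate.

Lemma~\ref{spiral}, applied with $\sigma'=\min(\sigma,2\sqrt2)$, shows that the
rate is attained in both regimes.
\end{proof}

\section{Proof of Theorem \ref{monotone}}\label{sec:monotone}

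We first recall the standard passage from a derivative bound to the regularity
of the trace; compare \cite{JVL,SSV}.

\begin{lemma}\label{holder}
Let $0<\sigma<4$, $\lambda\in\Lambda_\sigma$ and $c\le b<1$. Suppose that the
reverse flow started at $iy$ satisfies
\[
\int_0^t(\cos^2\theta-b)\,d\tau\le C_0
\qquad\text{for all } t,y\in(0,1].
\]
Then $\gamma$ is H\"older continuous with exponent $1-b$ on $[\varepsilon,1]$
for each $\varepsilon>0$, and with exponent $\min(1/2,1-b)$ on $[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{logder},
\[
|f_t'(\lambda_t+iy)|\le e^{2C_0}(Y_t/y)^{2b-1}.
\]
If $b\ge1/2$, we use $Y_t\le\sqrt5$ and get
\begin{equation}\label{derbound}
|f_t'(\lambda_t+iy)|\le Cy^{1-2b}
\end{equation}
for all $t$. If $b<1/2$, then $\sigma^2<8$, and Lemma~\ref{apriori}(b) gives
\eqref{derbound} for $t\ge\varepsilon$. In this case $Y_t\ge y$ also gives
\eqref{derbound} for all $t$, with $1/2$ in place of $b$.

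Suppose that \eqref{derbound} holds at the times $t$ and $t+h$, and take
$y=\sqrt h$. Integrating along vertical segments gives
\[
|\gamma_t-f_t(\lambda_t+iy)|+|\gamma_{t+h}-f_{t+h}(\lambda_{t+h}+iy)|
\le Ch^{1-b}.
\]
Moreover, $f_{t+h}(\lambda_{t+h}+iy)=f_t(\lambda_t+w)$, where $w=Z_h(iy)$ for
the reverse flow associated with the time $t+h$. We have $|\Re w|\le\sigma y$
and $y\le\Im w\le\sqrt5\,y$. By \eqref{koebe},
\[
|f_t(\lambda_t+w)-f_t(\lambda_t+iy)|\le Cy\,|f_t'(\lambda_t+iy)|\le Ch^{1-b}.
\]
Hence $|\gamma_{t+h}-\gamma_t|\le Ch^{1-b}$.
\end{proof}

The next lemma strengthens the bound $|X_s|\le\Var_{[0,s]}\beta$, which
Shekhar, Tran and Wang \cite{STW} used for drivers of finite variation.

\begin{lemma}\label{reflect}
If $\beta$ has finite variation and $z=iy$, then
\[
|X_s|+\int_0^s|X|\,d\tau\le\Var_{[0,s]}\beta .
\]
\end{lemma}

\begin{proof}
The function $X$ is continuous and of finite variation. Therefore
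\[
d|X|=\sgn(X)\,dX=\sgn(X)\,d\beta-|X|\,d\tau,
\]
and it remains to integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
Put
\[
\xi^*=\sigma-\frac1{\sqrt T}\int_0^s|X|\,d\tau,\qquad
\Phi^*=\Psi+\frac{(\xi^*)^2}{8}.
\]
Then $d\xi^*/d\tau=-|p|+k(\sigma-\xi^*)$. Identity \eqref{id1} involves $p$
only through $p^2$. So the proof of Lemma~\ref{identity} applies with
$(|p|,\xi^*,\Phi^*)$ in place of $(p,\xi,\Phi)$.

By Lemma~\ref{reflect} and the hypothesis, $|p|\le\xi^*$. The right side of
\eqref{id2} is therefore nonpositive at all times, and
\[
\int_0^t(\cos^2\theta-c)\,d\tau\le\Phi_0^*-\Phi_t^*\le\frac{5c}{2}.
\]
Lemma~\ref{holder} with $b=c$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec:general}

For a general driver, Lemma~\ref{reflect} is not available, and we need the
H\"older condition on all intervals at once. We apply it to the level sets of a
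test function. This way of estimating integrals over a H\"older class goes back
to Korneichuk and Stechkin; see \cite{Kor}. Let
\[
e(r)=2-r\quad(0\le r\le1),\qquad e(r)=1/r\quad(r\ge1),
\]
and write $a_+=\max(a,0)$. As before, $T=s+y^2/4$.

\begin{lemma}\label{levels}
Let $B:[0,t]\to\mathbb R$ satisfy $B_0=0$ and $|B_s-B_{s'}|\le2|s-s'|^{1/2}$.
Let $\varphi\in C^1[0,t]$ with $\varphi(t)=0$. Then
\[
\int_0^t\varphi\,dB\le\frac12\int_0^t\varphi^2\,ds
+\int_0^t\sqrt T\,e\bigl(\sqrt T|\varphi|\bigr)\,\bigl(-|\varphi|'\bigr)_+\,ds .
\]
\end{lemma}

\begin{proof}
For almost every $h>0$, the set $\{|\varphi|>h\}$ is a finite union of
intervals $I$. On each of them $\varphi$ has a constant sign, and at the right
endpoint $|\varphi|=h$ and $|\varphi|'<0$. Integration by parts and the area
formula give
\[
\int_0^t\varphi\,dB
=\int_0^\infty\sum_I\sgn(\varphi|_I)\,\bigl(B_{\sup I}-B_{\inf I}\bigr)\,dh
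\le\int_0^\infty\sum_I2\sqrt{|I|}\,dh .
\]
Let $T_I$ be the value of $T$ at the right endpoint of $I$. Then $|I|\le T_I$,
and so
\[
2\sqrt{|I|}-h|I|\le\max_{0\le\ell\le T_I}\bigl(2\sqrt\ell-h\ell\bigr)
=\sqrt{T_I}\;e\bigl(h\sqrt{T_I}\bigr).
\]
Now sum over $I$ and integrate in $h$. The terms $h|I|$ contribute
$\frac12\int\varphi^2\,ds$. By the area formula, the remaining terms contribute
the second integral in the statement.
\end{proof}

Let $z=iy$, and keep the notation of Subsection~\ref{sub:lyap}. Put
\[
u=\log T,\qquad \kappa=1/k,\qquad V=2p/\sigma .
\]
Then $\kappa\,du=2\,d\tau$. For the self-similar solution $a\sqrt s$ in
Lemma~\ref{spiral}, with $T=s$, both $\kappa$ and $V$ equal $1$.

\begin{proposition}\label{dual}
There is a continuous function $r\ge0$ on $[0,t]$ such that
\[
\int_0^t(\kappa V^2-1)\,du\le1+\int_0^t(\kappa-1)(1-r)_+\,du .
\]
\end{proposition}

\begin{proof}
Let $B=2\beta/\sigma$ and $\widetilde X=2X/\sigma=V\sqrt T$. By \eqref{XY},
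$dB=d\widetilde X+\widetilde X\,d\tau$. Let $\varphi$ solve the linear equation
\[
\varphi'=\Bigl(\varphi-\frac{2\widetilde X}{T}\Bigr)\tau',\qquad\varphi(t)=0,
\]
where primes denote derivatives in $s$. Since $\widetilde X_0=0$, integration
by parts gives
\[
J:=\int_0^t\kappa V^2\,du=\int_0^t\widetilde X(\varphi\tau'-\varphi')\,ds
=\int_0^t\varphi\,dB .
\]

Set $r=\sqrt T|\varphi|$, $v=V\sgn\varphi$ and $\chi=-T^{3/2}|\varphi|'$.
Almost everywhere on $\{\varphi=0\}$ we have $\varphi'=0$, and hence $V=0$.
Therefore, almost everywhere,
\[
v^2=V^2,\qquad \chi=\frac r2-\frac{dr}{du}=\kappa\Bigl(v-\frac r2\Bigr).
\]
Lemma~\ref{levels} reads $J\le\int(r^2/2+e(r)\chi_+)\,du$. Writing $J=2J-J$,
we obtain
\begin{equation}\label{twice}
J\le\int_0^t\bigl(r^2+2e(r)\chi_+-\kappa v^2\bigr)\,du .
\end{equation}

Define $A(r)=\max(r,1)-e(r)$. Thus $A=r-1$ for $r\le1$ and $A=r-1/r$ for
$r\ge1$. Put $U=\max(r,1)$ where $\chi>0$, and $U=A$ elsewhere. Then
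$e(r)\chi_+=U\chi-A\chi$. We use the second expression for $\chi$ in $U\chi$
and the first in $A\chi$. The integrand in \eqref{twice} becomes
\[
(r^2-rA)+\kappa\bigl(2Uv-v^2-Ur\bigr)+2A\frac{dr}{du}.
\]
Here $r^2-rA=\min(r,1)$, and
\[
2Uv-v^2-Ur\le U(U-r)\le(1-r)_+ .
\]
Indeed, for $r\le1$ we have $U\in\{1,r-1\}$, so that $U(U-r)=1-r$. For $r\ge1$
we have $0\le U\le r$. Finally, $r$ vanishes at time $t$, so
\[
\int_0^t2A\,\frac{dr}{du}\,du=-2\int_0^{r(0)}A(\rho)\,d\rho\le1 .
\]
The proposition follows from
$\min(r,1)+\kappa(1-r)_+=1+(\kappa-1)(1-r)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first show that $q^2\ge m_\sigma$. It is proved in \cite[Section 3]{SSV}
that, for $\sigma<8/\pi$, the reverse flow started at $iy$ satisfies
\[
|X|/Y\le\pi\sigma/\sqrt{64-\pi^2\sigma^2}.
\]
This means that $4\sin^2\theta\ge4-\pi^2\sigma^2/16$. For $\sigma\ge8/\pi$ the
latter inequality is trivial. Together with \eqref{XY} and
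Lemma~\ref{apriori}(b), it gives $Y_s^2\ge y^2+m_\sigma s\ge m_\sigma T$.

Next we integrate \eqref{id1} and apply Proposition~\ref{dual}:
\begin{align*}
\int_0^t(\cos^2\theta-c)\,d\tau
&\le\frac c2+\frac c2\int_0^t\Bigl(\kappa V^2-1-\frac{q^2}{4c}(\kappa-1)^2\Bigr)du\\
&\le c+\frac c2\int_0^t\Bigl((\kappa-1)(1-r)_+-\frac{q^2}{4c}(\kappa-1)^2\Bigr)du .
\end{align*}
By \eqref{kq}, $\int_0^t(\kappa-1)\,du=2\log(q_t/2)\le0$. We may therefore
replace $(1-r)_+$ by $\eta=(1-r)_+-1/2$, which satisfies $|\eta|\le1/2$. Then
\[
(\kappa-1)\eta-\frac{q^2}{4c}(\kappa-1)^2\le\frac{c\,\eta^2}{q^2}
\le\frac{c}{4m_\sigma}.
\]
Also,
\[
\int_0^tdu=2\int_0^td\tau+\log\frac4{q_t^2}
\le2\int_0^td\tau+\log\frac4{m_\sigma}.
\]
Since $b_\sigma=c+c^2/(4m_\sigma)$, we conclude that
\[
\int_0^t(\cos^2\theta-b_\sigma)\,d\tau
\le c+\frac{c^2}{8m_\sigma}\log\frac4{m_\sigma}.
\]
Lemma~\ref{holder} finishes the proof.
\end{proof}

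\begin{remark}
The gap between Theorem~\ref{general} and the Rohde--Viklund conjecture comes
entirely from the term $(\kappa-1)(1-r)_+$ in Proposition~\ref{dual}. This term
vanishes when $\kappa\equiv1$, which corresponds to linearizing the reverse
flow around the vertical slit. We have not been able to remove it for the
full equation.
\end{remark}

\end{document}
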